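# Linear-Size $\ell_p$ Row Sampling in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Row sampling* shrinks a tall $n\times d$ matrix $\mathbf A$ to a few rescaled rows while preserving $\|\mathbf Ax\|_p$ for every $x$. Sampling by sensitivities, leverage scores or Lewis weights needs $\Omega(d\log d)$ rows in the worst case. For $p=2$, the algorithm of Batson, Spielman and Srivastava removes the logarithm. For $p=1$, Reis and Rothvoss recently proved that $O(d/\varepsilon^2)$ rows suffice, but their construction takes exponential time. We give a randomized polynomial-time algorithm that keeps $O_{p,\varepsilon}(d)$ rows for every $0<p<2$. For $0<p\le 1$ it keeps $O(d\,\varepsilon^{-2}\log(1/\varepsilon)\log\log(1/\varepsilon))$ rows. For $1<p<2$ the same bound holds with $\varepsilon^{-2p/(2-p)}$ in place of $\varepsilon^{-2}$. The main ingredient is a structure theorem for subspaces with small leverage scores. Every vector in such a subspace splits into pieces, each described by one row index and a number of further bits that depends only on the size of the piece and the leverage score bound.

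## 1 Introduction

A regression problem with $n$ examples and $d\ll n$ features is usually highly redundant. A small weighted subset of the examples can reproduce the loss of every model, and all later computation can then be done on that subset. Two questions determine how useful this is: how small the subset can be, and whether it can be found efficiently. We study both for the $\ell_p$ loss with $p<2$.

**Row Sampling for $\ell_p$ Regression.** After the label vector is appended to the data matrix as an extra column, the task takes the following form.

**Definition 1.1** ($\ell_p$ Sparsifier). Let $\mathbf A\in\mathbb R^{n\times d}$. A nonnegative diagonal matrix $\mathbf S$ is an *$\ell_p$ sparsifier with error $\varepsilon$* if
$$\|\mathbf S\mathbf Ax\|_p^p=(1\pm\varepsilon)\|\mathbf Ax\|_p^p\qquad\text{for every }x\in\mathbb R^d.$$
Its *size* is its number of nonzero entries.

**Independent Sampling.** The standard construction keeps each row independently, with a probability given by an importance score. Lewis weights give size $O(\varepsilon^{-2}d\log d)$ for $p=1$, and the same up to further logarithms for all $p<2$ [BLM89, Tal90, Tal95, SZ01, CP15]. Woodruff and Yasuda [WY23] showed that recursive root leverage score sampling also reaches nearly linear size for $1\le p<2$. Munteanu and Omlor [MO24] did so with a mixture of $\ell_p$ and $\ell_2$ sensitivities.

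No choice of scores removes the last logarithm. If $\mathbf A$ consists of many copies of each standard basis vector, then preserving its rank is already a coupon collector problem.

**Linear-Size Sparsifiers.** For $p=2$, size $O(d/\varepsilon^2)$ can be reached in polynomial time [BSS12]. Whether linear size is possible for $p=1$ was asked by Schechtman [Sch87] and recently answered by Reis and Rothvoss [RR26], who obtained $O(d/\varepsilon^2)$. A linear bound for all $0<p\le2$ appears in [LSD26].

The proof in [RR26] finds a point in a convex body of admissible reweightings. Membership in this body is a zonotope containment problem, and zonotope containment is coNP-complete. As its authors point out, the result comes with no polynomial-time construction. Their algorithm is exponential in the number of rows. This leaves the following question.

**Question 1.2.** *Can an $\ell_p$ sparsifier of size linear in $d$ be computed in polynomial time for $p<2$?*

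### 1.1 Our Contributions

We answer Question 1.2 affirmatively for the whole range. We write $\tilde O(f)$ for $f\operatorname{polylog}f$, so the bounds below hide no logarithms of $n$ or $d$.

**Theorem 1.3** (Informal Restatement of Theorem D.2). *Fix $0<p<2$. There is a randomized algorithm that, given $\mathbf A\in\mathbb R^{n\times d}$ and $\varepsilon>0$, runs in time $\operatorname{poly}(n,d)$ and with probability at least $0.99$ returns an $\ell_p$ sparsifier with error $\varepsilon$ and size*
$$\begin{cases}d\cdot\tilde O(\varepsilon^{-2}) & 0<p\le1,\\ d\cdot\tilde O(\varepsilon^{-2p/(2-p)}) & 1<p<2.\end{cases}$$

The bound on the running time does not depend on $\varepsilon$. For $p=1$ and $\varepsilon> d^{-1/2}$, size $\Omega(d/\varepsilon^2)$ is necessary [AKW14], so Theorem 1.3 is optimal up to logarithms of $1/\varepsilon$. For $1<p<2$, the dependence on $d$ is optimal, but we do not reach the expected $\varepsilon^{-2}$.

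The algorithm rests on a new entropy estimate.

**Theorem 1.4** (Informal Restatement of Theorem B.3). *Let $E\subseteq\mathbb R^m$ be a subspace with leverage scores at most $\tau$. For $\lambda=\tilde O(\log(1/\tau))$, there are explicit lists $\mathcal D_1,\mathcal D_2,\dots$ of vectors with*
$$|\mathcal D_k|\le m\cdot e^{\lambda k}$$
*and the following property. For $y\in E$, let $W=\sum_i\min\{y_i^2,|y_i|^{p/2}\}$. Then there are $v_a\in\mathcal D_{k_a}$ with*
$$\sum_a k_a=O(\tau W)\qquad\text{and}\qquad\Big\|\max_a|v_a|-|y|\Big\|_2^2=O(W).$$

**Comparison to Classical Entropy Estimates.** Estimates in the style of [BLM89, WY23] would use about $m^{O(k)}$ vectors where Theorem 1.4 uses $m\cdot e^{\lambda k}$. For ordinary nets this loss is real, because a vector can consist of $k$ unrelated pieces. Theorem 1.4 shows that this is the only reason for the loss.

**Comparison to Reis and Rothvoss.** We do not use the existence theorem of [RR26], and we never test containment. Our algorithm enforces polynomially many linear constraints. We prove that all remaining constraints then hold with high probability. The price is a factor $\log(1/\varepsilon)\log\log(1/\varepsilon)$ in the size, and an output that comes without a certificate.

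**Applications.** Applied to $[\mathbf A\ b]$, Theorem 1.3 gives coresets of size $O_{p,\varepsilon}(d)$ for $\ell_p$ regression in polynomial time. Since $\|\mathbf Ax\|_1$ is the support function of the zonotope $\sum_i[-a_i,a_i]$, the case $p=1$ also gives the following.

**Corollary 1.5.** *Given the generators of a centered zonotope $Z\subseteq\mathbb R^d$, one can compute in randomized polynomial time a zonotope $Z'$ with $d\cdot\tilde O(\varepsilon^{-2})$ generators such that $(1-\varepsilon)Z\subseteq Z'\subseteq(1+\varepsilon)Z$ with probability at least $0.99$.*

### 1.2 Other Related Work

Dai and Kosov [DK26a, DK26b] give recent bounds for random sampling with $p<2$. Pellegrino and Teixeira [PT26] remove the logarithm for $p>2$, where the right order is $d^{p/2}$. Li [Li26] proves nearly optimal lower bounds for $1\le p<2$ that hold for arbitrary linear embeddings. A deterministic construction of optimal size was announced in [CDFS26]. We have not verified it, and the later paper [RR26] describes Talagrand's bound as the best previously known.

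## 2 Bounding the Sampling Error

This section explains the proof and credits the ideas it borrows. The complete arguments are in the appendices.

### 2.1 Prior Approaches

We use the familiar scheme of flattening and then discarding rows [BLM89, Tal90, WY23]. Splitting heavy rows turns an $n$-row matrix into one with $m=O(n)$ rows and leverage scores at most $\tau=O(d/n)$. One then seeks $s\in[-1,1]^m$, with a constant fraction of its entries equal to $-1$, such that
$$\Big|\sum_i s_i|y_i|^p\Big|\le\eta\|y\|_p^p\tag{1}$$
for all $y$ in the column space. Reweighting by $1+s_i$ removes a constant fraction of the rows, and the process repeats.

Independent signs lose a factor of at least $\sqrt{\log m}$ in $\eta$ in the worst case. For linear size, $\eta$ must depend on $\tau$ alone. Partial colorings were used for this purpose in [RR20, RR26].

### 2.2 Small and Large Clusters

Apply Theorem 1.4 at every dyadic scale, and group overlapping vectors from consecutive scales into *clusters*. This reduces (1) to one linear constraint per cluster. There are $m\cdot e^{O(\lambda k)}$ clusters of size $k$, and each is allowed an error of $O(\sqrt{\lambda k})$ standard deviations.

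Clusters with $\lambda k\le\log m$ are polynomially many, so we pass them to the partial coloring algorithm of Lovett and Meka [LM15]. For larger clusters, the factor $m$ is absorbed into $e^{O(\lambda k)}$. Since the output of that algorithm is subgaussian, a union bound handles them.

This division is modeled on Bilu and Linial [BL06], who construct signings of bounded degree graphs by checking connected sets of logarithmic size. A general subspace comes with no such graph, and most of our work goes into replacing it.

### 2.3 Expanding Vectors

Let $\mathbf P$ project onto the subspace, and let $z$ be $y$ rounded to integers. We regard $\mathbf P_{ij}z_iz_j$ as signed edge weights on the support of $z$. The weight of a cut measures how far splitting $z$ along it moves the pieces from the subspace. Minimizing a potential function splits $z$ into pieces that stay close to the subspace and have no very light cuts. The expansion we need is sublinear, in the spirit of Komlós and Szemerédi [KS94].

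### 2.4 Describing an Expanding Vector

A piece of size $k$ can be approximated using $O(k)$ columns of $\mathbf P$. We do this by combining Maurey's empirical method [Pis81] with iterative thresholding [BD09]. The difficulty is to name these columns without paying $\log m$ bits for each.

Large entries of $\mathbf P$ form a graph of low degree, so paths along them are cheap to describe. Small entries cannot be followed one at a time. However, if they matter at a coordinate, their combined effect there can be detected from a sparse random sample of the piece. This resembles the fingerprints of the container method [KW82].

Expansion implies that every coordinate of the piece is likely to be near either a sampled coordinate or a detected one. The sample is then described in the same way from a sparser sample, and so on, until a single index remains.

## 3 Conclusion and Future Directions

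We have shown that linear-size $\ell_p$ sparsifiers can be computed in polynomial time for every $0<p<2$, with nearly quadratic dependence on $1/\varepsilon$ for $p\le1$.

Several questions remain. The first is whether size exactly $O(d/\varepsilon^2)$ can be reached efficiently. For $p>1$, our loss arises because the error in Theorem 1.4 is controlled only in $\ell_2$ and may concentrate on the largest coordinates. Second, our polynomial has large degree, and a practical algorithm would be valuable. Finally, we do not know how to derandomize the construction.

## A Properties of Flat Projections

### A.1 Preliminaries

Fix $0<p<2$ and put
$$c=p/2\in(0,1),\qquad\kappa=\max\Big\{2,\frac{2p}{2-p}\Big\}.$$
All constants, including those in $O(\cdot)$, depend only on $p$. Running times count exact operations on reals, including powers, rounding and Gaussian sampling. Absolute values, maxima and scalar functions act on vectors coordinatewise. We write $z_U$ for the vector that equals $z$ on $U$ and is zero elsewhere.

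In Appendices A–C, $\mathbf P$ is the orthogonal projection onto a nonzero subspace $E\subseteq\mathbb R^m$, and it is *flat*:
$$\mathbf P_{ii}=\sum_j\mathbf P_{ij}^2\le\tau\qquad\text{for all }i.$$
We assume $\tau\le\tau_0$ for a sufficiently small constant $\tau_0$, and set $\Lambda=\log(1/\tau)$. Taking traces shows that $m\ge1/\tau$.

Given $z\in\mathbb Z^m$, the *mass* of a set $U$ is $\mu(U)=\tau\sum_{i\in U}|z_i|^c$. Since $c<1$,
$$\|z_U\|_1\le(\mu(U)/\tau)^{1/c},\qquad\tau\|z_U\|_2^2\le\mu(U)\,\|z_U\|_\infty^{2-c}.\tag{2}$$

### A.2 Decomposition into Expanding Vectors

Let $g(x)=\sqrt{1+x}-1$. This function is strictly concave, with $g(0)=0$ and $0<g'\le1/2$. The ratio $(2g(u)-g(2u))/\sqrt u$ is positive and continuous for $u>0$, and it tends to $2-\sqrt2$ as $u\to\infty$. Hence there is an absolute constant $\gamma>0$ with
$$2g(u)-g(2u)\ge4\gamma\sqrt u\qquad\text{for all }u\ge1/200.\tag{3}$$

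**Definition A.1** (Expanding Vector). A nonzero $z\in\mathbb Z^m$ with support $S$ is *expanding* if:

- **(E1)** $|(\mathbf Pz)_i|\ge|z_i|/4$ for all $i\in S$;
- **(E2)** $\langle z_U,\mathbf Pz_{S\setminus U}\rangle\ge\gamma\sqrt{\mu(U)}/\tau$ for all $U\subseteq S$ with $1/200\le\mu(U)\le\mu(S)/2$.

Its *size* is $k(z)=\big\lceil\mu(S)+\tau\|(\mathbf I-\mathbf P)z\|_2^2\big\rceil$.

By (E1), Cauchy–Schwarz and (2), an expanding vector satisfies $\|z\|_\infty/4\le\sqrt{\mu(S)}\,\|z\|_\infty^{1-c/2}$. Therefore
$$1\le\|z\|_\infty^c\le16\,\mu(S).\tag{4}$$

**Lemma A.2** (Decomposition). *Let $z\in\mathbb Z^m$. Its support can be partitioned into a set $D$ and a family $\mathcal S$ of sets such that $z_S$ is expanding for every $S\in\mathcal S$, and*
$$\sum_{S\in\mathcal S}\|(\mathbf I-\mathbf P)z_S\|_2^2+\frac14\|z_D\|_2^2\le\|(\mathbf I-\mathbf P)z\|_2^2+\frac14\sum_i|z_i|^c.$$

*Proof.* Among all partitions of the support into a possibly empty set $D$ and a family $\mathcal S$ of nonempty sets, choose one minimizing
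$$\Phi=\sum_{S\in\mathcal S}\Big(\|z_S\|_2^2-\|\mathbf Pz_S\|_2^2-\frac{g(\mu(S))}{2\tau}\Big)+\frac14\|z_D\|_2^2.$$
Taking the whole support as one member of $\mathcal S$ shows that $\Phi\le\|(\mathbf I-\mathbf P)z\|_2^2$. Together with $g(x)\le x/2$, this gives the stated inequality.

To prove (E1), move one coordinate $i$ from $S$ to $D$. We have
$$\|\mathbf Pz_S\|_2^2-\|\mathbf Pz_{S\setminus\{i\}}\|_2^2=2z_i(\mathbf Pz_S)_i-\mathbf P_{ii}z_i^2.$$
The term containing $g$ increases by at most $|z_i|^c/4\le z_i^2/4$. By minimality,
$$0\le-z_i^2+2z_i(\mathbf Pz_S)_i+z_i^2/4+z_i^2/4,$$
which gives (E1).

To prove (E2), split $S$ into $U$ and $S\setminus U$, of masses $u\le v$. Minimality and concavity give
$$2\langle z_U,\mathbf Pz_{S\setminus U}\rangle\ge\frac{g(u)+g(v)-g(u+v)}{2\tau}\ge\frac{2g(u)-g(2u)}{2\tau}.$$
Now apply (3). ∎

### A.3 Growth of Balls

For a *scale* $R\ge1$, set
$$H=(R/\tau)^{1/c},\qquad\beta=\frac1{8H},\qquad\theta=\frac1{8H^2}.$$
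Let $\Gamma_R$ be the graph on $[m]$ in which $i\sim j$ if $i=j$ or $|\mathbf P_{ij}|\ge\theta$. This graph does not depend on $z$, and its degrees are at most $1+64H^4$.

Given $z$, define the *weak field*
$$h_i=\sum_{j\not\sim i}\mathbf P_{ij}z_j.$$
Call $i$ *visible* if $|h_i|\ge\beta$.

**Lemma A.3** (Growth). *There is an integer $\rho=\rho(R)=O(R^{1-c/4}\log\Lambda)$ with the following property. Let $z$ be expanding with support $S$. Let $B$ be a ball of radius $\rho$ in the subgraph of $\Gamma_R$ induced on $S$. Then $B$ contains a visible coordinate, or $\mu(B)\ge R$, or $\mu(B)>\mu(S)/2$.*

*Proof.* Suppose all three conclusions fail. Let $B_t$ be the ball of radius $t$ with the same center, and let $B_t=\emptyset$ for $t<0$. By (2), $\|z_B\|_1\le H$.

Put $r=\lceil(2/c)\log\Lambda\rceil$. Fix $t\ge0$ with $t+r+1\le\rho$, and define
$$N_q=B_{t+1+q}\setminus B_{t-1-q},\qquad L_q=\|z_{N_q}\|_\infty\quad(0\le q\le r),\qquad x=\mu(N_r).$$

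**Entries in the middle of an annulus are small.** We claim that
$$L_0^c\le200x,\qquad\tau\|z_{N_0}\|_2^2\le(200x)^{2/c}.\tag{5}$$
We may assume $x>0$. Let $q<r$ and $i\in N_q$. All neighbors of $i$ in $S$ lie in $N_{q+1}$, and $|h_i|<\beta\le|z_i|/8$. By (E1), Cauchy–Schwarz and (2),
$$\frac{|z_i|}8\le\Big|\sum_{j\sim i}\mathbf P_{ij}z_j\Big|\le\sqrt\tau\,\|z_{N_{q+1}}\|_2\le\sqrt x\,L_{q+1}^{1-c/2}.$$
With $L_*=(64x)^{1/c}$, this says $L_q/L_*\le(L_{q+1}/L_*)^{1-c/2}$. Also $L_r^c\le x/\tau$, so $L_r/L_*\le e^{\Lambda/c}$. Since $(1-c/2)^r\le1/\Lambda$, iterating gives $L_0/L_*\le e^{1/c}$. This proves the first inequality in (5), because $64e<200$. The second follows from (2).

**Annuli have large mass.** Let $X=B_t\setminus B_{t-1}$ and $Y=B_{t+1}\setminus B_t$. Every edge from $B_t$ to $S\setminus B_t$ lies in $X\times Y$. Hence
$$\langle z_{B_t},\mathbf Pz_{S\setminus B_t}\rangle=\langle z_X,\mathbf Pz_Y\rangle+\sum_{i\in B_t}z_ih_i-\sum_{\substack{(i,j)\in(B_t\times B_t)\cup(X\times Y)\\ i\not\sim j}}\mathbf P_{ij}z_iz_j.$$
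In absolute value, the three terms are at most $\frac12\|z_{N_0}\|_2^2$, $\beta H=1/8$ and $\theta H^2=1/8$. If $\mu(B_t)\ge1/200$, then (E2) and (5) give
$$\gamma\sqrt{\mu(B_t)}\le\tfrac12(200x)^{2/c}+\tau/4.$$
For small $\tau_0$, the last term is at most half of the left side. Thus, for a constant $\gamma'>0$,
$$\mu(B_{t+r+1})-\mu(B_{t-r-1})=x\ge\gamma'\mu(B_t)^{c/4}.\tag{6}$$

**Iteration.** Let $\omega_j=\mu(B_{(2j+1)(r+1)})$. At $t=0$ we have $L_0\ge1$, so (5) gives $\omega_0\ge1/200$. Applying (6) at $t=(2j+2)(r+1)$ gives
$$\omega_{j+1}\ge\omega_j+\gamma'\omega_j^{c/4}$$
as long as the radii are at most $\rho$. Starting from a value $\omega$, the sequence doubles within $1+\omega^{1-c/4}/\gamma'$ steps. It therefore reaches $R$ within $O(R^{1-c/4})$ steps. For a suitable $\rho=O(rR^{1-c/4})$, this contradicts $\mu(B)<R$. ∎

## B Entropy Estimates

### B.1 Preliminaries

We count objects by encoding them. Each decoder below is deterministic and knows $\mathbf P$, $\tau$, $p$ and a size parameter $k$. It runs in time polynomial in $m$, $k$ and the length of its input, and it rejects malformed strings.

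An integer $a$ has a self-delimiting code of $O(\log(2+|a|))$ bits. To encode a multiset of $x$ elements of a known ordered set of cardinality $y$, write $x$ and then the successive gaps. By concavity of the logarithm, the number of bits is
$$O\big(1+x\log(2+y/x)\big)\le O\big(1+x\log(2M)+y/M\big)\qquad\text{for every }M\ge1.\tag{7}$$

### B.2 Locating Coordinates

The next lemma is the step that removes $\log m$.

**Lemma B.1** (One Index Suffices). *Let $z$ be expanding, with support $S$ and size $k$. Every $X\subseteq S$ can be encoded by one index in $[m]$ and $O((k+|X|)\Lambda\log\Lambda)$ bits. The decoder does not know $z$ or $S$.*

*Proof.* Let $R_t=(100/99)^t$, and let $T\ge0$ be least with $R_T\ge\mu(S)$. Then $T=O(k)$. Write $H_t,\beta_t,\theta_t,\rho_t,\Gamma_t$ for the objects of Section A.3 at scale $R_t$. We build a random encoding and bound its expected length.

**Samples.** For each $0\le t<T$, draw a vector $a^t$ supported in $S$, with all entries of all these vectors independent. For $j\in S$, let
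$$a^t_j=\begin{cases}z_j/\pi_{tj}&\text{with probability }\pi_{tj}=\min\{1,\tau|z_j|^c/R_t\},\\0&\text{otherwise.}\end{cases}$$
Then $\mathbb Ea^t=z$. If $\pi_{tj}<1$, then $|z_j|<H_t$ and $|z_j|/\pi_{tj}=H_t^c|z_j|^{1-c}\le H_t$. Consequently $|a_j^t-z_j|\le H_t$ always. Define
$$J_t=\operatorname{supp}a^t,\qquad Y_t=J_t\cup\{i\in[m]:|(\mathbf Pa^t)_i|\ge\beta_t/2\}.$$
We have $\mathbb E|J_t|\le k/R_t$. Since $|S|\le k/\tau$,
$$\|\mathbf Pa^t-z\|_2^2=\|(\mathbf I-\mathbf P)z\|_2^2+\|\mathbf P(a^t-z)\|_2^2\le2H_t^2k/\tau.$$
Each element of $Y_t\setminus S$ contributes at least $\beta_t^2/4$ to the left side. Using $1/\tau\le H_t$, we obtain
$$|Y_t|=O(kH_t^5).\tag{8}$$

**Each coordinate is likely to be near $Y_t$.** Fix $i\in S$ and $t<T$. We claim that, with probability at least $1/50$, the distance from $i$ to $Y_t$ in $\Gamma_t$ is at most $\rho_t+1$.

Apply Lemma A.3 to the ball $B$ around $i$. As $R_t<\mu(S)$, either $\mu(B)\ge R_t/2$ or $B$ contains a visible coordinate.

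In the first case $\sum_{j\in B}\pi_{tj}\ge1/2$, so $J_t$ meets $B$ with probability at least $1-e^{-1/2}$.

In the second case, let $j\in B$ be visible, with weak field $h$, and consider
$$Z=\sum_{j'\not\sim j}\mathbf P_{jj'}a^t_{j'}.$$
Then $Z-h$ is a sum of independent centered variables, each bounded by $\theta_tH_t=\beta_t\le|h|$. Writing $v$ for the variance of $Z$,
$$\mathbb EZ^4\le8(h^4+h^2v+3v^2)\le24(\mathbb EZ^2)^2.$$
By the Paley–Zygmund inequality, $|Z|\ge|h|/2\ge\beta_t/2$ with probability at least $(3/4)^2/24>1/50$. On this event, either $j$ has a neighbor in $J_t$, or $(\mathbf Pa^t)_j=Z$ and so $j\in Y_t$. This proves the claim.

**The last scale.** At scale $R_T$ we have $\|z\|_1\le H_T$ by (2). Hence $|h_i|<\theta_TH_T=\beta_T$ for every $i$, and no coordinate is visible. By Lemma A.3, every ball of radius $\rho_T$ in $S$ has more than half of the mass of $S$. Any two such balls intersect. So any two points of $S$ are at distance at most $2\rho_T$ in $\Gamma_T$.

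**Passing failures to the next scale.** Set $X_0=X$ and
$$X_{t+1}=J_t\cup\{i\in X_t:\operatorname{dist}_{\Gamma_t}(i,Y_t)>\rho_t+1\}.$$
The set $X_t\subseteq S$ is independent of $a^t$, so
$$\mathbb E|X_{t+1}|\le k/R_t+0.98\,\mathbb E|X_t|.$$
With $k'=k+|X|$, induction gives
$$\mathbb E|X_t|\le100k'/R_t.\tag{9}$$

**The encoding.** The index is any $i_0\in S$. Write $T$ in unary, then $|X_T|$, and then a path in $\Gamma_T$ of length at most $2\rho_T$ from $i_0$ to each point of $X_T$. For $t=T-1,\dots,0$, the decoder already knows $X_{t+1}$, and we write the following.

1. For each point of $X_{t+1}$, whether it lies in $J_t$ and whether it lies in $X_t$.
2. The integers $z_j$ for $j\in J_t$. The decoder can now compute $a^t$ and $Y_t$.
3. For each point of $X_t\setminus X_{t+1}$, a path to it from $Y_t$ in $\Gamma_t$, of length at most $\rho_t+1$. The starting points are written first, as a multiset, and the paths follow in that order.

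This determines $X_t$, and eventually $X_0=X$.

**The length.** A step in $\Gamma_t$ costs $O(\log H_t)=O(\Lambda+\log R_t)$ bits. By (8) and (7) with $M=H_t^6$, the starting points at scale $t$ cost $O(1+|X_t|\log H_t+k/R_t)$ bits. By (9), everything except item 2 has expected length
$$O(k)+\sum_{t\ge0}O\Big(\frac{k'}{R_t}\cdot R_t^{1-c/4}\log\Lambda\cdot(\Lambda+\log R_t)\Big)=O(k'\Lambda\log\Lambda).$$

For item 2, let $\mu_j=\tau|z_j|^c$. The value $z_j$ costs $O(\Lambda+\log(1+\mu_j))$ bits. It is written $\sum_t\pi_{tj}=O(\min\{\mu_j,\sqrt{\mu_j}\})$ times in expectation. The product of these two bounds is $O(\Lambda\mu_j)$, and summing over $j$ gives $O(k\Lambda)$.

Some outcome has length at most the expectation. ∎

### B.3 Approximating an Expanding Vector

**Lemma B.2.** *Let $z$ be expanding with size $k$. There is $v\in\mathbb Z^m$ with*
$$\|v-z\|_2^2=O(k/\tau),\qquad|\operatorname{supp}v|=O(k/\tau),$$
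*that can be encoded by one index in $[m]$ and $O(k\Lambda\log\Lambda)$ bits.*

*Proof.* Let $S$ be the support of $z$. Put $k_r=2^{-rc}k$ and $\Delta_r=4^rk_r/\tau$, and let $r_*\ge0$ be the largest integer with $k_{r_*}\ge1$. For $r\ge0$,
$$\sum_i\min\{z_i^2,4^r\}\le\Delta_r,\qquad\|(\mathbf I-\mathbf P)z\|_2^2\le\Delta_r.\tag{10}$$
For $r=r_*,\dots,0$, we construct $v_r\in2^r\mathbb Z^m$ with
$$\|v_r-z\|_2^2\le C_1\Delta_r,\tag{11}$$
where $C_1\ge81$ is a constant. Note that (10) and (11) imply
$$|\operatorname{supp}v_r|=4^{-r}\sum_i\min\{v_r(i)^2,4^r\}\le(2C_1+2)k_r/\tau.\tag{12}$$

By (4), $\|z\|_\infty=O(2^{r_*})$. So by (2), $v_{r_*}=0$ satisfies (11) for a suitable $C_1$.

Suppose $v_{r+1}$ has been constructed. Let $z^r$ keep the entries of $z$ of magnitude at least $2^r$, and let $e=z^r-v_{r+1}$. By (10)–(12), $\|e\|_2^2=O(\Delta_r)$ and $|\operatorname{supp}e|=O(k_r/\tau)$. Hence $\|e\|_1\le C_22^rk_r/\tau$ for a constant $C_2$.

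Let $\sigma_r=2^r/(C_2\tau)$. Round each entry of $e$ independently and without bias to one of the two adjacent multiples of $\sigma_r$, and call the result $\xi_r$. Its $j$th entry has variance at most $\sigma_r|e_j|$. Therefore
$$\mathbb E\|\mathbf P(\xi_r-e)\|_2^2\le\tau\sigma_r\|e\|_1\le\Delta_r,\qquad\mathbb E\|\xi_r/\sigma_r\|_1\le C_2^2k_r.$$
By Markov's inequality, we may fix an outcome in which both quantities are at most three times these bounds.

Put $u=\mathbf P(v_{r+1}+\xi_r)$. Then
$$u-z=\mathbf P(\xi_r-e)-\mathbf P(z-z^r)-(\mathbf I-\mathbf P)z,$$
so $\|u-z\|_2\le4\sqrt{\Delta_r}$ by (10). Let $v_r$ be the point of $2^r\mathbb Z^m$ nearest to $u$, with ties broken by a fixed rule. By (10), $z$ is within $\sqrt{\Delta_r}$ of this lattice. Hence $\|v_r-u\|_2\le5\sqrt{\Delta_r}$ and $\|v_r-z\|_2\le9\sqrt{\Delta_r}$, which proves (11).

Take $v=v_0$. It is determined by $k$ and the vectors $\xi_r$. The set
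$$X=S\cap\bigcup_r\operatorname{supp}\xi_r$$
has $O(\sum_rk_r)=O(k)$ elements, and we encode it by Lemma B.1. Each $\xi_r/\sigma_r$ is then a signed multiset of $O(k_r)$ elements of $X\cup\operatorname{supp}v_{r+1}$. The decoder already knows this set, which has cardinality $O(k/\tau)$. By (7), these multisets cost $\sum_rO(k_r(\Lambda+r))=O(k\Lambda)$ bits. ∎

### B.4 The Dictionary

From now on, $\lambda=C\Lambda\log\Lambda$ for a sufficiently large constant $C$. We take $\tau_0$ small enough that $\lambda\ge2\Lambda$ and $\lambda\tau\le1$. Let
$$W(y)=\sum_i\min\{y_i^2,|y_i|^c\}.$$

**Theorem B.3** (Dictionary). *There are sets $\mathcal D_k\subseteq\mathbb Z^m$ for $k\ge1$, depending only on $\mathbf P$, $\tau$ and $p$, with the following properties.*

1. *$|\mathcal D_k|\le me^{\lambda k}$, and $\mathcal D_k$ can be listed in time $\operatorname{poly}(m,e^{\lambda k})$.*
2. *Every $v\in\mathcal D_k$ has $O(k/\tau)$ nonzero entries.*
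3. *For every $y\in E$, there is a finite family $v_a\in\mathcal D_{k_a}$ with*
$$\sum_ak_a=O(\tau W(y)),\qquad\Big\|\max_a|v_a|-|y|\Big\|_2^2=O(W(y)).$$

*The maximum of an empty family is $0$.*

*Proof.* Run the decoder of Lemma B.2 with parameter $k$ on every index and every string of at most $\lambda k$ bits. Let $\mathcal D_k$ consist of the outputs that obey the support bound of that lemma. This gives items 1 and 2.

Given $y\in E$, let $z$ be $y$ rounded toward zero. Each of $\sum_i|z_i|^c$ and $\|y-z\|_2^2$ is at most $W(y)$. Since $\mathbf Py=y$, so is $\|(\mathbf I-\mathbf P)z\|_2^2$.

Apply Lemma A.2. It gives $\|z_D\|_2^2\le5W(y)$. By (4), every part has mass at least $1/16$, so
$$\sum_{S\in\mathcal S}k(z_S)\le17\sum_{S\in\mathcal S}\big(\mu(S)+\tau\|(\mathbf I-\mathbf P)z_S\|_2^2\big)=O(\tau W(y)).$$
Let $v_S\in\mathcal D_{k(z_S)}$ be the vector that Lemma B.2 provides for $z_S$. The parts are disjoint, so $\max_S|z_S|=|z-z_D|$. Consequently
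$$\Big\|\max_S|v_S|-|z-z_D|\Big\|_2^2\le\sum_S\|v_S-z_S\|_2^2=O(W(y)).$$
The triangle inequality gives item 3. ∎

## C Bounding a Partial Coloring

Fix a set $V\subseteq[m]$ with $|V|\ge m/3$. These are the coordinates that we may reweight.

### C.1 Counting Clusters

Call $i\in V$ *good* if, for every $k$, it lies in the support of at most $e^{2\lambda k}$ vectors of $\mathcal D_k$. Let $G$ be the set of good coordinates.

**Lemma C.1.** *We have $|G|\ge m/4$, and $G$ can be computed in time $\operatorname{poly}(m)$.*

*Proof.* By double counting, the condition for a given $k$ fails on at most $O(k/\tau)\,me^{-\lambda k}$ coordinates. Since $e^{-\lambda}\le\tau^2$, the sum over $k$ is $O(\tau m)\le m/12$. The condition holds automatically when $e^{\lambda k}\ge m$, so only lists of polynomial length need to be examined. ∎

A *word* is a pair $(k,v)$ with $v\in\mathcal D_k$ and $G\cap\operatorname{supp}v\ne\emptyset$, together with a label, *fine* or *coarse*. Two words are adjacent if their supports share a good coordinate. A *cluster* $\mathcal C$ is a finite, nonempty, connected set of words. Its size $k(\mathcal C)$ is the sum of the values $k$ of its words.

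**Lemma C.2.** *There are at most $me^{C_3\lambda k}$ clusters of size $k$, for a constant $C_3$. They can be listed in time $\operatorname{poly}(m,e^{\lambda k})$.*

*Proof.* We explore a cluster using a list of coordinates. Initially the list holds one good coordinate from the support of one of its words. Scan the list from left to right. At each position, discover all undiscovered words of the cluster whose support contains that coordinate, and append their good support coordinates to the list. By connectivity, every word is discovered.

The final list has length $O(k/\tau)$. The discovery positions form a nondecreasing sequence of at most $k$ integers, so they cost $O(k\Lambda)$ bits by (7). Given its discovery coordinate, a word $(k',v)$ and its label cost $O(\lambda k')$ bits, because that coordinate is good. Thus one index and $O(\lambda k)$ bits determine the cluster. Decoding all such descriptions lists the clusters. ∎

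### C.2 The Chaining Bound

Set $K=(\lambda\tau)^{-1/p}\ge1$ and $\varphi(t)=\min\{t,K\}^p$ for $t\ge0$. The *test vector* of a cluster $\mathcal C$ is
$$f_{\mathcal C}=\Big[\varphi\Big(\max_{v\in\mathcal C\text{ fine}}|v|\Big)-\varphi\Big(2\max_{v\in\mathcal C\text{ coarse}}|v|\Big)\Big]_G.$$

**Lemma C.3** (Chaining). *Let $s\in[-1,1]^m$ be supported on $G$. Suppose that, for a constant $C_4$,*
$$|\langle s,f_{\mathcal C}\rangle|\le C_4\sqrt{\lambda k(\mathcal C)}\,\|f_{\mathcal C}\|_2\qquad\text{for every cluster }\mathcal C.\tag{13}$$
*Then for every $y\in E$,*
$$\Big|\sum_is_i|y_i|^p\Big|\le O\big((\lambda\tau)^{1/\kappa}\big)\|y\|_p^p.$$

*Proof.* For $l\in\mathbb Z$, put $W_l=W(2^{-l}y)$. Then $W_{l+1}\le W_l$. Since $c<p<2$, summing two geometric series for each coordinate gives
$$\sum_l2^{lp}W_l=O(\|y\|_p^p).\tag{14}$$
Apply Theorem B.3 to $2^{-l}y$, and let $F_l=2^l\max_a|v_a|$ for the resulting family. Then
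$$\|F_l-|y|\|_2^2=O(4^lW_l).\tag{15}$$
For large $l$ the family has total size less than $1$, so $F_l=0$.

Let $\varphi_l(t)=\min\{t,2^lK\}^p$ and $\chi_l=\varphi_l-\varphi_{l-1}$, so that $\sum_l\chi_l(t)=t^p$. Shifting an index gives
$$|y|^p=\sum_l\big[\varphi_l(F_l)-\varphi_l(F_{l+1})\big]+\sum_l\big[\chi_l(|y|)-\chi_l(F_l)\big].\tag{16}$$
All the series converge absolutely, since $\varphi_l\le(2^lK)^p$, and both $F_l$ and $\chi_l(|y|)$ vanish for large $l$.

**The first sum.** Fix $l$. Label the vectors of level $l$ fine and those of level $l+1$ coarse. Discard duplicates and vectors whose supports miss $G$. The remaining words split into connected components $\mathcal C$, of total size $O(\tau W_l)$. Their test vectors have disjoint supports, and
$$\big[\varphi_l(F_l)-\varphi_l(F_{l+1})\big]_G=2^{lp}\sum_{\mathcal C}f_{\mathcal C}.$$

On the nonnegative integers, $\varphi$ is Lipschitz with constant $L=2\max\{1,K^{p-1}\}$. Both $2^{-l}F_l$ and $2^{-l}F_{l+1}$ are integer vectors, so (15) gives $\sum_{\mathcal C}\|f_{\mathcal C}\|_2^2=O(L^2W_l)$. By (13) and Cauchy–Schwarz,
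$$|\langle s,\varphi_l(F_l)-\varphi_l(F_{l+1})\rangle|=O\big(L\sqrt{\lambda\tau}\cdot2^{lp}W_l\big).$$
By (14), the first sum in (16) contributes $O(L\sqrt{\lambda\tau})\|y\|_p^p$.

**The second sum.** We bound this sum in $\ell_1$. Fix $l$ and put $u=2^lK$, $e=\big|F_l-|y|\big|$ and $\alpha=K^{p/2-1}\le1$. The function $\chi_l$ vanishes on $[0,u/2]$ and is $O(u^{p-1})$-Lipschitz. So coordinate $i$ contributes $O(u^{p-1}e_i)$. There are two cases.

- If $|y_i|\ge u/4$, we use $u^{p-1}e_i\le\alpha u^p+u^{p-2}e_i^2/\alpha$.
- If $|y_i|<u/4$, the contribution vanishes unless $e_i\ge u/4$. In that case it is $O(u^{p-2}e_i^2)$.

By (15), $u^{p-2}\|e\|_2^2=O(\alpha^22^{lp}W_l)$. Therefore
$$\|\chi_l(|y|)-\chi_l(F_l)\|_1=O(\alpha)\Big((2^lK)^p\,\#\{i:|y_i|\ge2^lK/4\}+2^{lp}W_l\Big).$$
The sum over $l$ is $O(\alpha)\|y\|_p^p$.

Finally, $\alpha=(\lambda\tau)^{1/p-1/2}\le(\lambda\tau)^{1/\kappa}$ and $L\sqrt{\lambda\tau}=2(\lambda\tau)^{1/\kappa}$. ∎

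### C.3 Finding the Coloring

We use the main partial coloring lemma of Lovett and Meka, together with the form of their Edge-Walk algorithm.

**Theorem C.4** ([LM15]). *Let $f_1,\dots,f_q\in\mathbb R^N$ and $b_1,\dots,b_q\ge0$ satisfy $\sum_je^{-b_j^2/16}\le N/16$, and let $\delta>0$ be small. Edge-Walk, started at $0$, runs in time $\operatorname{poly}(N,q,1/\delta)$. With probability at least $1/10$, its endpoint $s$ satisfies the following.*

1. *$s\in[-1,1]^N$, and $|s_i|\ge1-\delta$ for at least $N/2$ indices $i$.*
2. *$|\langle s,f_j\rangle|\le b_j\|f_j\|_2$ for all $j$.*

*The walk has a step size $\zeta$ and takes at most $K_0/\zeta^2$ steps, for an absolute constant $K_0$. Given the past, each step is $\zeta$ times a standard Gaussian vector in a subspace.*

The last two sentences give $\mathbb Ee^{\langle s,f\rangle}\le e^{K_0\|f\|_2^2/2}$ for every fixed $f$, whether or not $f$ was given to the algorithm. Hence
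$$\Pr\big[|\langle s,f\rangle|>b\|f\|_2\big]\le2e^{-b^2/(2K_0)}.\tag{17}$$

**Theorem C.5** (Efficient Partial Coloring). *There is an algorithm running in time $\operatorname{poly}(m)$ that, with probability at least $1-m^{-3}$, returns $s\in[-1,1]^m$ with the following properties. It is supported on $V$, at least $m/16$ of its entries equal $-1$, and*
$$\Big|\sum_is_i|y_i|^p\Big|\le O\big((\lambda\tau)^{1/\kappa}\big)\|y\|_p^p\qquad\text{for all }y\in E.$$

*Proof.* Compute $G$ and all clusters with $\lambda k(\mathcal C)\le\log m$. This takes polynomial time by Lemmas C.1 and C.2. Run Edge-Walk on $\mathbb R^G$ with their test vectors, thresholds $C_4\sqrt{\lambda k(\mathcal C)}$, and $\delta=1/m$. For a large constant $C_4$,
$$\sum_{k\ge1}me^{C_3\lambda k}e^{-C_4^2\lambda k/16}\le m/64\le|G|/16,$$
so Theorem C.4 applies.

By (17), again for large $C_4$, the probability that some unlisted cluster violates (13) is at most
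$$\sum_{k:\ \lambda k>\log m}2me^{C_3\lambda k}e^{-C_4^2\lambda k/(2K_0)}\le m^{-5}.$$
Make $O(\log m)$ independent runs, and keep one that satisfies items 1 and 2 of Theorem C.4, both of which can be checked. With probability at least $1-m^{-3}$, such a run exists and no run violates an unlisted constraint. Lemma C.3 then applies.

Round all entries with $|s_i|\ge1-\delta$ to their signs. This adds at most $\delta\|y\|_p^p\le\tau\|y\|_p^p$ to the error. Now at least $|G|/2\ge m/8$ entries are $\pm1$. Replace $s$ by $-s$ if necessary. ∎

## D Sampling Guarantees

### D.1 Flattening

We make the leverage scores small by splitting rows. The multiplicities come from a regularized form of the Lewis weight iteration of Cohen and Peng [CP15].

**Lemma D.1** (Leverage Score Flattening). *Let $\mathbf A\in\mathbb R^{n\times d}$ have rank $d$ and rows $a_i$. In polynomial time one can find integers $r_i\ge1$, at least $n/2$ of them equal to $1$, with $\sum_ir_i\le3n/2$ and the following property. The matrix $\mathbf A'$ consisting of $r_i$ copies of $r_i^{-1/p}a_i$ for each $i$ has all leverage scores at most $C_5d/n$, for a constant $C_5$.*

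*Proof.* For $w\in\mathbb R_{>0}^n$, define
$$\mathbf M(w)=\sum_iw_i^{1-2/p}a_ia_i^\top,\qquad u_i(w)=\big(a_i^\top\mathbf M(w)^{-1}a_i\big)^{p/2},\qquad\Psi(w)_i=u_i(w)+d/n.$$
Suppose $w$ and $w'$ agree coordinatewise within a factor $e^t$. Then $\mathbf M(w)$ and $\mathbf M(w')$ agree within $e^{t(2/p-1)}$ in the semidefinite order, so $\Psi(w)$ and $\Psi(w')$ agree within $e^{t(1-p/2)}$. Also $\Psi(\mathbf 1)\in[d/n,2]^n$. Hence $O(\log\log(4n))$ iterations from $\mathbf 1$ produce $w$ with $\Psi(w)/2\le w\le2\Psi(w)$. In particular,
$$w_i\ge\frac d{2n},\qquad u_i\le2w_i,\qquad w_i\le2u_i+\frac{2d}n.$$

The numbers $\ell_i=w_i^{1-2/p}u_i^{2/p}$ are the leverage scores of a rescaling of $\mathbf A$, so they sum to $d$. If $w_i>4d/n$, then $w_i\le4u_i$, which means $w_i\le4^{2/p}\ell_i$. Thus $\sum_iw_i\le C_0d$ with $C_0=4+4^{2/p}$.

Let $\bar w=2C_0d/n$ and $r_i=\lceil w_i/\bar w\rceil$. Then $\sum_i(r_i-1)\le n/2$, which gives both counting claims.

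We have $r_i\le2nw_i/d$ for all $i$. Since $1-2/p<0$,
$$\mathbf A'^\top\mathbf A'=\sum_ir_i^{1-2/p}a_ia_i^\top\succeq(2n/d)^{1-2/p}\,\mathbf M(w).$$
So a copy of row $i$ has leverage score at most
$$(2n/d)^{2/p-1}(u_i/r_i)^{2/p}\le(2n/d)^{2/p-1}(2\bar w)^{2/p}=O(d/n).$$
∎

### D.2 Recursive Sampling

**Theorem D.2** (Linear-Size $\ell_p$ Sparsifiers). *Fix $0<p<2$, and let $\kappa=\max\{2,2p/(2-p)\}$. There is a randomized algorithm that takes $\mathbf A\in\mathbb R^{n\times d}$ and $0<\varepsilon\le1/100$, runs in time $\operatorname{poly}(n,d)$, and with probability at least $0.99$ returns a nonnegative diagonal matrix $\mathbf S$ with*
$$O\Big(\frac d{\varepsilon^\kappa}\log\frac1\varepsilon\,\log\log\frac1\varepsilon\Big)$$
*nonzero entries such that $\|\mathbf S\mathbf Ax\|_p^p=(1\pm\varepsilon)\|\mathbf Ax\|_p^p$ for all $x\in\mathbb R^d$.*

*Proof.* By deleting dependent columns, we may assume that $\mathbf A$ has rank $d\ge1$. For a large constant $C_6$, let
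$$n_*=C_6\,d\,\varepsilon^{-\kappa}\log(1/\varepsilon)\log\log(1/\varepsilon).$$
While the current matrix has $N>n_*$ rows, perform the following round.

1. Form $\mathbf A'$ by Lemma D.1. It has $m\in[N,3N/2]$ rows, and it preserves $\|\cdot\|_p^p$ exactly. The projection onto its column space is flat with $\tau=C_5d/N\le\tau_0$.
2. Let $V$ be the set of unsplit rows, so that $|V|\ge N/2\ge m/3$. Obtain $s$ from Theorem C.5. Abort if no run of Edge-Walk passes the checks there.
3. In the current matrix, multiply each row $i\in V$ by $(1+s_i)^{1/p}$, and delete the rows with $s_i=-1$.

A completed round leaves at most $15N/16$ rows. So there are $O(\log n)$ rounds, and the total time is $\operatorname{poly}(n,d)$. A round with $N$ rows fails with probability at most $N^{-3}$. These probabilities sum to $O(n_*^{-3})\le0.01$.

A successful round changes $\|\mathbf Ax\|_p^p$ by a factor $1\pm\eta(N)$ for all $x$, where $\eta(N)=C(\tau\Lambda\log\Lambda)^{1/\kappa}$ for a constant $C$. For $\tau\le\tau_0$, the quantity $\sqrt\tau\,\Lambda\log\Lambda$ is increasing in $\tau$. Hence
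$$\eta(N)\le\eta(n_*)\,(n_*/N)^{1/(2\kappa)}.$$
Since the row counts decrease geometrically, the errors sum to $O(\eta(n_*))$. This is at most $\varepsilon/2$ when $C_6$ is large. In particular, the rank remains $d$ in every round, and the product of all the factors lies in $[1-\varepsilon,1+\varepsilon]$.

The final matrix consists of at most $n_*$ rescaled rows of $\mathbf A$. Their scaling factors define $\mathbf S$. ∎
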